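\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}{Remark}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Len}{\mathcal L}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\title[Nodal length of non-Gaussian random waves]{Universality and a phase transition for the nodal length of non-Gaussian random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a superposition of $N$ plane waves of unit wavenumber in $\R^2$, with independent coefficients that need not be Gaussian. We compute the asymptotic covariances and the joint limit law of the nodal length of $A$ in windows $tD$, as $t\to\infty$.

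For equally spaced directions and polynomially growing $N\ge4t$, we prove that Berry's law is universal: the variance is asymptotic to $\Vol(D)\,t^2\log t/(256\pi)$ and the limit is a Gaussian noise, for every normalized coefficient law with finite moments, including random signs. For random directions and phases, Berry's law holds if and only if $N\gg t/\sqrt{\log t}$. We identify the non-Gaussian limit at and below this threshold.

As an application, we obtain Berry's law for explicit deterministic solutions of the Helmholtz equation seen through a random window. We also show that universality fails at every non-zero level when $N$ is of order $t$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(\theta)=(\cos\theta,\sin\theta)$ and, for an integer $N\ge2$, consider the \textbf{random wave}
\begin{equation}\label{wave}
A_x=\sqrt{\frac2N}\;\re\sum_{k=1}^N\xi_k\,e^{i\langle e(\theta_k),x\rangle},\qquad x\in\R^2 .
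\end{equation}
The \textbf{coefficients} $\xi_k$ are independent copies of a complex random variable $\xi$ such that
\begin{equation}\label{xi}
\E[\xi]=\E[\xi^2]=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^p<\infty\quad\forall p\ge1,
\end{equation}
and we set $m_4=\E|\xi|^4$. The \textbf{directions} $\theta_k$ are independent of the coefficients, and may be deterministic. Every realization solves $\Delta A+A=0$, and $A$ is weakly stationary.

Berry \cite{Berry77} proposed such sums, with random phases, as a model for chaotic eigenfunctions. If the directions equidistribute and $N\to\infty$, then $A$ converges on every fixed window to the Gaussian field $B$ with covariance $J_0(|x-y|)$, now called \textbf{Berry's random wave model}.

We are interested in the \textbf{level length} and the \textbf{nodal length}
\[
\Len^u(tD)=\mathcal H^1\big(\{A=u\}\cap tD\big),\qquad \Len(tD)=\Len^0(tD),
\]
with the convention that they vanish if $A\equiv0$. Here $D$ belongs to the class $\mathcal D$ of compact subsets of the closed unit disc such that the $\eps$-neighborhood of $\partial D$ has area $O(\eps)$. This class contains the convex and the Lipschitz subdomains, and its elements have finite perimeter. Our goal is to find the asymptotic covariances and the joint limit law of
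\begin{equation}\label{problem}
\big(\Len(tD)\big)_{D\in\mathcal D},\qquad\text{as }t,N\to\infty .
\end{equation}

\subsection{Gaussian results, existing literature, motivating examples}
For the Gaussian field $B$, \textbf{Berry's law} states that
\begin{equation}\label{berry}
\Var\big(\Len(tD)\big)\sim\frac{\Vol(D)}{256\pi}\,t^2\log t,\qquad
\left(\frac{\Len(tD)-\E[\Len(tD)]}{t\sqrt{\log t}}\right)_{D}\overset{f.d.d.}{\to}\left(\frac{G(D)}{16\sqrt\pi}\right)_{D},
\end{equation}
where $G$ is a \textbf{Gaussian noise}, that is, centered Gaussian with $\Cov(G(D),G(L))=\Vol(D\cap L)$. The variance was predicted in \cite{Berry02}. The rigorous results are due to Wigman \cite{Wigman} and Marinucci, Rossi and Wigman \cite{MRW} on the sphere, and to Nourdin, Peccati and Rossi \cite{NPR} and Peccati and Vidotto \cite{PV} in the plane. For the functionals $\int_{tD}\varphi(B_x)dx$, see \cite{MN,Maini,MRZ,Grotto}. All these limit theorems rest on the Wiener chaos expansion.

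Maini \cite{Maini} showed that asymptotic covariances can be computed for any weakly stationary field whose integrated covariance is regularly varying. His last example is a superposition of $N$ waves with random directions and phases. This settles the second-order theory of $\int_{tD}A_xdx$. It does not reach non-linear functionals of $A$, whose covariance functions are not determined by that of $A$.

For non-Gaussian waves, the known results concern local limits and first-order asymptotics; see \cite{APP,CP} for bivariate trigonometric polynomials and \cite{Bourgain,KSW,RS} for eigenfunctions. To the best of our knowledge, neither the variance asymptotics nor a limit theorem for \eqref{problem} is known in the non-Gaussian case. In dimension one, the variance of the number of zeros of a random trigonometric polynomial is \emph{not} universal: it depends on the kurtosis of the coefficients \cite{BCP,DNN}.

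There are two obstacles.
\begin{itemize}
\item The window contains about $t^2$ wavelength cells, and we allow as few as about $t$ random variables to govern them. To obtain \eqref{berry} one needs two-point correlations up to an average error $o(t^{-2}\log t)$. The Berry--Esseen bound only gives $O(t^{-1/2})$.
\item If $\xi$ is discrete and the directions are deterministic, then $A_x$ has no density and the Kac--Rice formula is not available.
\end{itemize}

\subsection{Main result}
We always assume \eqref{xi} and one of the following two cases, with $N=N(t)$.

\medskip\noindent
{\it\textbf{Case 1.}} The directions are \textbf{equally spaced}, $\theta_k=\pi k/N$, and $4t\le N\le t^{C_0}$ for some fixed $C_0>1$. The law of $\xi$ is arbitrary. For example, $\xi=(\pm1\pm i)/\sqrt2$ gives a sum of sines and cosines with independent random signs.

\medskip\noindent
{\it\textbf{Case 2.}} The directions are \textbf{independent and uniform} on $[0,2\pi)$, the law of $\xi$ is rotation invariant, and $N\to\infty$ at an arbitrary speed. For $|\xi|=1$ this is the classical random phase model.

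\begin{theorem}\label{main}
In both cases, for all $D,L\in\mathcal D$ we have as $t\to\infty$
\begin{equation}\label{cov}
\Cov\big(\Len(tD),\Len(tL)\big)=\frac{t^2\log t}{256\pi}\Vol(D\cap L)+\frac{m_4^2\,t^4}{2048\,N^2}\Vol(D)\Vol(L)+o(r_t^2),
\end{equation}
where $r_t^2=t^2\log t+t^4/N^2$. Moreover, let $\lambda_t=t/(N\sqrt{\log t})$, let $G$ be a Gaussian noise and let $\mathcal E$ be an independent exponential variable with mean $1$.
\begin{enumerate}
\item If $\lambda_t\to\lambda\in[0,\infty)$, then
\[
\left(\frac{\Len(tD)-\E[\Len(tD)]}{t\sqrt{\log t}}\right)_{D\in\mathcal D}\overset{f.d.d.}{\to}
\left(\frac{G(D)}{16\sqrt\pi}+\frac{\lambda\, m_4\Vol(D)}{32\sqrt2}\,(1-\mathcal E)\right)_{D\in\mathcal D}.
\]
\item If $\lambda_t\to\infty$, then
\[
\left(\frac{\Len(tD)-\E[\Len(tD)]}{t^2/N}\right)_{D\in\mathcal D}\overset{f.d.d.}{\to}
\left(\frac{m_4\Vol(D)}{32\sqrt2}\,(1-\mathcal E)\right)_{D\in\mathcal D}.
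\]
\end{enumerate}
In particular, Berry's law \eqref{berry} always holds in Case 1. In Case 2 it holds if and only if $N\sqrt{\log t}/t\to\infty$.
\end{theorem}

\begin{remark}{\textbf{(Comparison to arithmetic random waves)}}
The law $1-\mathcal E$ is the limit found in \cite{MPRW} for the total nodal length of Gaussian toral eigenfunctions with equidistributed frequencies; the variance had been computed in \cite{KKW}. For those fields, Berry's law is known on very small windows \cite{DNPR}, and the available bounds on the scale of the transition do not match \cite{Sartori}. In Case 2, Theorem \ref{main} locates the transition exactly and describes the whole crossover.
\end{remark}

\begin{remark}{\textbf{(On the method)}}
Two-point Edgeworth expansions were used to count zeros in \cite{BCP,DNN}. Here we first subtract from the nodal length its \emph{Gaussian} Hermite projections of degree at most five. What remains annihilates all the Edgeworth terms that could matter, so none of them has to be computed. The subtracted polynomial is then treated by cumulants. For discrete coefficients, we combine the finite differences and Dirichlet approximation of \cite{KS,CN} with the curvature of the circle of directions.
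\end{remark}

\begin{remark}{\textbf{(Scope)}}
The anti-concentration estimate in Lemma \ref{anti} uses the plane wave structure of \eqref{wave}. We do not treat other bases, such as spherical harmonics with non-Gaussian coefficients.
\end{remark}

\subsection{Plan of the paper}
Section \ref{prelim} collects estimates on cumulants, characteristic functions and local lengths. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{appl} we deduce Berry's law for deterministic waves, and we show that the covariances at non-zero levels are not universal.

\section{Preliminaries for the proof of Theorem \ref{main}}\label{prelim}

We fix a level $u\in\R$ and take $t$, hence $N$, large. The constants $c,C$ and those implied by $\lesssim$ may depend on the law of $\xi$, on $C_0$ and $u$, on the sets in $\mathcal D$ and on fixed exponents. They never depend on $t$, $N$ or the points involved. We write $B(x,r)$ for a closed disc.

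Set $v(\theta)=(1,i\sqrt2\,e(\theta))\in\C^3$ and
\[
W_x=(A_x,\sqrt2\,\nabla A_x)=\sum_{k=1}^NX_k(x),\qquad X_k(x)=\sqrt{\frac2N}\,\re\big(\xi_k\,v(\theta_k)e^{i\langle e(\theta_k),x\rangle}\big).
\]
The $X_k$ are independent and centered, and $\E|X_k(x)|^p\lesssim N^{-p/2}$.

\subsection{Covariances and cumulants}
The cross-covariance matrix of $(B,\sqrt2\nabla B)$ at lag $z$ is
\[
R(z)=\frac1{2\pi}\int_0^{2\pi}\re\big(v(\theta)\bar v(\theta)^Te^{i\langle e(\theta),z\rangle}\big)d\theta .
\]
We have $R(0)=I$ and, by stationary phase,
\begin{equation}\label{Rasym}
R(re(\alpha))=\sqrt{\frac2{\pi r}}\;\re\big(v(\alpha)\bar v(\alpha)^Te^{i(r-\pi/4)}\big)+O(r^{-3/2}),\qquad r\to\infty.
\end{equation}
We recall van der Corput's inequality \cite[Theorem 2.2]{GK}: if $\mu\le|f''|\le h\mu$ on an interval $J$ of length at least $1$, then
\begin{equation}\label{vdc}
\Big|\sum_{k\in J\cap\Z}e^{if(k)}\Big|\lesssim h|J|\mu^{1/2}+\mu^{-1/2}.
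\end{equation}

\begin{lemma}\label{cumulants}
\begin{enumerate}
\item We have $\E[W_xW_x^T]=I$. For $|x-y|\le4t$ we have $\E[W_xW_y^T]=R(x-y)+O(e^{-cN})$, with no error in Case 2.
\item For a fixed trigonometric polynomial $g$ and $|z|\le4t$,
\[
\Big|\frac1N\sum_{k=1}^N\E\big[g(\theta_k)e^{i\langle e(\theta_k),z\rangle}\big]\Big|\lesssim(1+|z|)^{-1/3}.
\]
\item For $q\ge3$, a joint cumulant of coordinates of $W_{x_1},\dots,W_{x_q}$ is $O(N^{1-q/2})$. In Case 2 it vanishes for odd $q$. In Case 1, for $q=3$ and $|x_l|\le t$, it is $\lesssim N^{-1/2}\sum_{\pm}(1+|x_1\pm x_2\pm x_3|)^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E[\xi^2]=0$, the matrix $\E[W_xW_y^T]$ is the average over $k$ of the expected value of the integrand of $R(x-y)$ at $\theta_k$. This gives (1) in Case 2. The integrand is $\pi$-periodic, so in Case 1 the error is the sum of its Fourier coefficients at the non-zero multiples of $2N$. These vanish if $x=y$. In general they are combinations of $J_m(|x-y|)$ with $m\ge2N-2$, and $|J_m(r)|\le(er/2m)^m$. This proves (1).

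In Case 2, (2) follows from stationary phase. In Case 1, let $|z|\ge1$ and $\beta=|z|^{-1/3}$. There are $O(\beta N)$ indices with $|\langle e(\theta_k),z\rangle|<\beta|z|$. The others form at most three intervals, on which \eqref{vdc} applies with $\mu=\pi^2\beta|z|/N^2$ and $h=1/\beta$. Summation by parts then gives the bound $\beta+(|z|/\beta)^{1/2}N^{-1}+(\beta|z|)^{-1/2}\lesssim|z|^{-1/3}$.

Finally, (3) follows from the additivity and multilinearity of cumulants, the symmetry of $\xi$ in Case 2, and (2).
\end{proof}

\subsection{Characteristic functions}
We call $x$ \textbf{admissible} if $|x|\le2t$ and, in Case 1, also $|x|\ge t^{1/4}$. We call $(x,y)$ an \textbf{admissible pair} if both points are admissible and $|x-y|\ge r_0$. Here $r_0$ is a constant so large that $\|\E[W_xW_y^T]\|\le1/2$. For such a pair we write
\[
V=(W_x,W_y)=\sum_kV_k\in\R^6,\qquad\Sigma=\E[VV^T]\ge I/2,\qquad\psi_k(\eta)=\E\big[e^{i\langle\eta,V_k\rangle}\big].
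\]

\begin{lemma}\label{anti}
Fix $\kappa\ge1$. For $t$ large, every admissible pair and every $|\eta|\le N^\kappa$,
\[
\sum_{k=1}^N\big(1-|\psi_k(\eta)|^2\big)\ge\min\big\{|\eta|^2/4,\ (\log N)^2\big\}.
\]
\end{lemma}

\begin{proof}
By symmetrization and $1-\cos s\ge s^2/2-s^4/24$, the sum is at least $\eta^T\Sigma\eta-C|\eta|^4/N$. We may therefore assume that $a:=|\eta|/\sqrt N\ge c_0$, for a small constant $c_0>0$. Write $\langle\eta,V_k\rangle=\re(\xi_kZ(\theta_k))$, where
\[
Z(\theta)=p_1(\theta)e^{i\langle e(\theta),x\rangle}+p_2(\theta)e^{i\langle e(\theta),y\rangle}
\]
and $p_1,p_2$ are trigonometric polynomials of degree one with coefficients $O(a)$. Then
\begin{equation}\label{energy}
|Z|\lesssim a,\qquad\sum_k\E|Z(\theta_k)|^2=2\eta^T\Sigma\eta\ge Na^2.
\end{equation}

\medskip\noindent
{\it\textbf{Case 2.}} Here $\psi_k(\eta)=\E[J_0(|\xi||Z(\theta_k)|)]$. By \eqref{energy}, $|\xi||Z(\theta_k)|\ge c$ with probability at least $c$. Hence $|\psi_k|\le1-c$, which is enough.

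\medskip\noindent
{\it\textbf{Case 1.}} Suppose that the sum is smaller than $(\log N)^2$. In this proof $\|s\|$ is the distance from $s$ to $\Z$.

\emph{Step 1: a sequence close to the integers.} Let $\tilde\xi=\xi_1-\xi_2$ and $G_k=\re(\tilde\xi Z(\theta_k))/2\pi$. Then $1-|\psi_k|^2\ge8\,\E\|G_k\|^2$ and $\E[G_k^2]=|Z(\theta_k)|^2/4\pi^2$. By \eqref{energy}, with probability bounded below we have $|\tilde\xi|\le C$ and $\sum G_k^2\ge cNa^2$. By Markov's inequality we can thus fix a value of $\tilde\xi$ such that
\[
|G_k|\lesssim a,\qquad\sum_kG_k^2\gtrsim Na^2,\qquad\sum_k\|G_k\|^2\lesssim(\log N)^2 .
\]
Let $n_k$ be an integer nearest to $G_k$. Note that $|n_k|\lesssim a$.

\emph{Step 2: a good window.} Put $\gamma=1/(4C_0)$, so that $N^\gamma\le|x|,|y|\le N$. Put also $\delta=\gamma/4$ and $r=\lceil4(\kappa+1)/\delta\rceil$. Cut the indices into windows of $H=\lfloor N^{1-\delta}\rfloor$ consecutive integers. A positive proportion of the windows $J$ satisfy $\sum_JG_k^2\gtrsim Ha^2$. Only $O((\log N)^2)$ windows contain an index with $\|G_k\|>2^{-r-2}$. If $c_1$ is small, only a small proportion span an angle $\theta$ with $|\langle e(\theta),x\rangle|<c_1|x|$ or $|\langle e(\theta),y\rangle|<c_1|y|$. So there is a window $J$ on which
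\begin{equation}\label{window}
\sum_JG_k^2\gtrsim Ha^2,\qquad\|G_k\|\le2^{-r-2},\qquad|\langle e(\theta),x\rangle|\asymp|x|,\qquad|\langle e(\theta),y\rangle|\asymp|y| .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{corr}
\sum_Jn_kG_k\ \ge\ \sum_JG_k^2-\Big(\sum_JG_k^2\Big)^{1/2}\Big(\sum_J\|G_k\|^2\Big)^{1/2}\ \gtrsim\ Ha^2 .
\end{equation}

\emph{Step 3: $n_k$ is polynomial along progressions.} Consider the phases $\langle e(\pi s/N),x\rangle$ and $\langle e(\pi s/N),y\rangle$ as functions of a real variable $s$. Let $\alpha_1,\alpha_2$ be their derivatives at the left end of $J$. Across $J$ these derivatives vary by $O(N^{-\delta})$. By Dirichlet's theorem there is an integer $1\le q\le N^{\delta/2}$ such that both $q\alpha_1$ and $q\alpha_2$ lie within $O(\omega)$ of $2\pi\Z$, where $\omega=N^{-\delta/4}$.

Parametrize a residue class modulo $q$ in $J$ as $k_0+qs$, and subtract from each phase a suitable integer multiple of $2\pi s$. This does not change the values of $G_k$. The first derivatives of the new phases are $O(\omega+qN^{-\delta})=O(\omega)$. For $l\ge2$, their $l$-th derivatives are $O(q^lN^{1-l})=O(\omega^l)$. The $l$-th derivatives of the amplitudes are $O(a\omega^l)$.

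Hence the $r$-th finite differences of $G_k$ along the class are $O(a\omega^r)=O(1/N)$. By \eqref{window}, those of $n_k-G_k$ are at most $1/4$ in absolute value. The $r$-th differences of $n_k$ are integers, so they vanish. Thus $n_k$ is a polynomial of degree less than $r$ on each class. It has at most $r$ monotone pieces there, so its total variation on each class is $O(a)$.

\emph{Step 4: contradiction.} Along each class, the phase associated with $x$ has second derivative of size $\asymp q^2|x|/N^2$, by \eqref{window}. We apply \eqref{vdc}, sum by parts and add up the $q$ classes:
\[
\Big|\sum_Jn_k\,p_1(\theta_k)e^{i\langle e(\theta_k),x\rangle}\Big|\lesssim a^2\Big(\frac{qH|x|^{1/2}}N+\frac N{|x|^{1/2}}\Big)\lesssim Ha^2\big(N^{(\delta-1)/2}+N^{-\gamma/4}\big).
\]
The same bound holds for $y$. Therefore $\sum_Jn_kG_k=o(Ha^2)$, which contradicts \eqref{corr}.
\end{proof}

Since $|\psi_k|\le\exp(-(1-|\psi_k|^2)/2)$, the lemma implies that the characteristic functions of $W_x$ and $A_x$ have bounded integrals over $\{|\eta|\le N^\kappa\}$. Esseen's concentration inequality gives, for every fixed $\kappa$, all admissible $x$, all $a\in\R^3$, $h\in\R$ and all $s\ge N^{-\kappa}$,
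\begin{equation}\label{smallball}
\P(|W_x-a|\le s)\lesssim s^3,\qquad\P(|A_x-h|\le s)\lesssim s .
\end{equation}

\subsection{Local lengths}
We use two classical facts.
\begin{itemize}
\item There is an absolute constant $K$ such that, if $g$ is entire on $\C^2$ and real on $\R^2$, then
\[
\mathcal H^1(\{g=0\}\cap B(x,r))\le Kr\big(1+\log(g^*/|g(x)|)\big),
\]
where $g^*$ is the maximum of $|g|$ on the complex ball with center $x$ and radius $Kr$ \cite[Proposition 6.7]{DF}.
\item A non-zero sum of $n$ exponentials $e^{i\omega s}$, with real frequencies $|\omega|\le1$, has $O(n+\ell)$ zeros in an interval of length $\ell$ \cite[Part III, Problem 206]{PS}. By Crofton's formula, every level set of $A$ has length $O(r(N+r))$ in a disc of radius $r$.
\end{itemize}

\begin{lemma}\label{moments}
For fixed $p\ge1$, admissible $x$, $|h-u|\le1$ and $1\le r\le N$,
\[
\big\|\mathcal H^1(\{A=h\}\cap B(x,r))\big\|_{L^p(\Omega)}\lesssim r^2 .
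\]
\end{lemma}

\begin{proof}
The field $A$ extends to an entire function. By the Marcinkiewicz--Zygmund inequality, $\|A_z\|_{L^p}\lesssim e^{|{\rm Im}\,z|}$ for $z\in\C^2$. By the sub-mean value property, the maximum $g^*$ of $|A-h|$ on the complex ball has $L^p$ norm $O(e^{Cr})$, so $\|\log^+g^*\|_{L^p}\lesssim r$.

On the event $\{|A_x-h|\ge N^{-p}\}$ we use the first fact; by \eqref{smallball}, $\log^+(1/|A_x-h|)$ has bounded $L^p$ norm on this event. The complementary event has probability $O(N^{-p})$, and there we use the second fact.
\end{proof}

The same argument and Cauchy's estimates show that all moments of $\|A\|_{C^2(B(x,2))}$ are bounded, uniformly in $x$.

Let $(\chi_j)_{j\in\Z^2}$ be a smooth partition of unity, with $\chi_j=\chi(\cdot-j)\ge0$ supported in $B(j,1)$. On $\R^3\ni a=(a_0,a')$ consider the measure
\[
F(da)=\delta_u(da_0)\,\frac{|a'|}{\sqrt2}\,da' .
\]
Let $\eps=N^{-51}$. For a signed measure $\Phi$ of polynomial growth on $\R^3$, we denote by $\Phi_\eps$ its convolution with the centered Gaussian density of covariance ${\rm diag}(\eps^2,\eps^4,\eps^4)$.

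\begin{lemma}\label{smoothing}
Let $\ell_j(h)=\int_{\{A=h\}}\chi_j\,d\mathcal H^1$. If all points of $B(j,2)$ are admissible, then
\[
\Big\|\ell_j(u)-\int\chi_j(x)F_\eps(W_x)\,dx\Big\|_{L^2(\Omega)}\lesssim N^{-4}.
\]
\end{lemma}

\begin{proof}
Let $\phi_\eps$ be the $N(0,\eps^2)$ density. Then $F_\eps(W_x)=\phi_\eps(A_x-u)|\nabla A_x|+O(\eps)$. By the co-area formula,
\[
\int\chi_jF_\eps(W_x)\,dx=\int\phi_\eps(h-u)\,\ell_j(h)\,dh+O(\eps).
\]
The levels with $|h-u|>N^{-50}$ contribute at most $Ce^{-N}\int\chi_j|\nabla A|$. It therefore suffices to bound $\|\ell_j(h)-\ell_j(u)\|_{L^2}$ for $|h-u|\le N^{-50}$.

Put $s=N^{-20}$ and $\mathbf u=(u,0,0)$. Let $\mathcal G$ be the event that $\|A\|_{C^2(B(j,2))}\le N$ and $|W_x-\mathbf u|>s$ for all $x\in B(j,1)$. If the first condition holds and the second fails, then $|W-\mathbf u|\le Cs$ on a disc of radius $s/N$. By \eqref{smallball} and Markov's inequality, this has probability $O(s^3(N/s)^2)$. Thus $\P(\mathcal G^c)\lesssim N^{-18}$. By Lemma \ref{moments} with $p=4$, the event $\mathcal G^c$ contributes $O(N^{-4})$.

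On $\mathcal G$ we have $|\nabla A|\ge s/2$ at the points of $B(j,1)$ where $|A-u|\le N^{-50}$. The divergence theorem, applied to $\chi_j\nabla A/|\nabla A|$ between the two level sets, gives
\[
|\ell_j(h)-\ell_j(u)|\lesssim\frac Ns\,\Vol\big(\{x\in B(j,1):|A_x-u|\le N^{-50}\}\big).
\]
By \eqref{smallball} this volume has $L^2$ norm $O(N^{-25})$, and $N/s=N^{21}$.
\end{proof}

\subsection{Hermite projections}
Let $\phi_\Gamma$ denote the centered Gaussian density with covariance $\Gamma$, and let $\phi=\phi_I$ on $\R^3$. With $H_\beta$ the Hermite polynomials on $\R^3$, set
\[
P_q(a)=\sum_{|\beta|=q}\frac{H_\beta(a)}{\beta!}\int H_\beta\,\phi\,dF,\qquad\Psi=F-\sum_{q=0}^5P_q(a)\,da .
\]
By construction,
\begin{equation}\label{rank}
\int\partial^\beta\phi\,d\Psi=0\qquad\text{for }|\beta|\le5 .
\end{equation}
For $\sigma\in\R$ and $\zeta\in\C$, let
\[
S(\sigma,\zeta)=\begin{pmatrix}\sigma&0&0\\0&\sigma+\re\zeta&{\rm Im}\,\zeta\\0&{\rm Im}\,\zeta&\sigma-\re\zeta\end{pmatrix},\qquad M(\theta)=\re\big(v(\theta)\bar v(\theta)^T\big)=S(1,e^{2i\theta}).
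\]
For small $S=S(\sigma,\zeta)$, polar coordinates give
\begin{equation}\label{mean}
\int\phi_{I+S}\,dF=\frac{e^{-u^2/(2+2\sigma)}}{2\sqrt2}\cdot\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\frac{|\zeta|}{1+\sigma}\cos2\alpha}\;d\alpha .
\end{equation}
By the heat equation, the term of degree $n$ in the Taylor expansion of \eqref{mean} at $S=0$ is $\int P_{2n}\phi_{I+S}$. Each $P_q$ is invariant under orthogonal maps of $a'$. Consequently $P_0=e^{-u^2/2}/(2\sqrt2)$ and, for some constants $c',c''$,
\begin{equation}\label{P12}
P_1(W)=c'A,\qquad P_2(W)=c_u(A^2-1)+c''\big(|\nabla A|^2-A^2\big),\qquad c_u=\frac{u^2e^{-u^2/2}}{4\sqrt2}.
\end{equation}

Now let $u=0$. Then $c_u=0$ and $P_3=P_5=0$. Write $P_4=\sum T_{ijkl}:\!a_ia_ja_ka_l\!:$, where $T$ is a symmetric tensor and the colons denote the Wick product with covariance $I$. Then $\int P_4\phi_{I+S}=3T(S,S)$, where $T(S,S)=\sum T_{ijkl}S_{ij}S_{kl}$. Comparing with \eqref{mean}, we get
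\begin{equation}\label{TSS}
3\,T\big(S(\sigma,\zeta),S(\sigma,\zeta)\big)=-\frac{|\zeta|^2}{32\sqrt2}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to a polynomial}
In this subsection the level $u$ is arbitrary.

\begin{lemma}\label{edgeworth}
Let $b=2$ in Case 1 and $b=3$ in Case 2. For every admissible pair,
\[
\big|\E[\Psi_\eps(W_x)\Psi_\eps(W_y)]\big|\lesssim|x-y|^{-3}+N^{-b}.
\]
\end{lemma}

\begin{proof}
The expectation equals $\int p\,d(\Psi\otimes\Psi)$. Here $p$ is the density of $V$ plus an independent Gaussian vector, with variances $\eps^2$ in the two value coordinates and $\eps^4$ in the other four.

For $|\eta|\le N^{1/100}$, we Taylor expand $\sum_k\log\psi_k$ and then the exponential, as in \cite[Section 9]{BR}. This gives
\begin{equation}\label{edge}
\prod_k\psi_k(\eta)=e^{-\eta^T\Sigma\eta/2}\Big(\sum_{l=0}^5N^{-l/2}Q_l(i\eta)+O\big(N^{-3}(1+|\eta|)^C\big)\Big),
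\end{equation}
and the expansion can be differentiated up to order $20$ with the same form of error. The polynomial $Q_l$ is a combination of products of the normalized cumulant forms of $V$, of orders $q_1,q_2,\ldots\ge3$ with $\sum(q_i-2)=l$. So it has bounded coefficients and degree at most $3l$. In Case 2 all $q_i\ge4$, and the degree is at most $2l$. In this range of $\eta$, the added Gaussian vector does not affect the error in \eqref{edge}.

For $N^{1/100}\le|\eta|\le N^{200}$, a derivative of order at most $20$ of $\prod\psi_k$ is a sum of $O(N^{20})$ products, each with at least $N-20$ undifferentiated factors. By Lemma \ref{anti} it is $O(N^{20}e^{-(\log N)^2/2})$. For $|\eta|\ge N^{200}$, the added Gaussian vector provides a factor at most $e^{-\eps^4|\eta|^2/2}$. Fourier inversion now yields
\[
\Big|p(a)-\sum_{l=0}^5N^{-l/2}Q_l(-\partial)\phi_\Sigma(a)\Big|\lesssim N^{-3}(1+|a|)^{-20},\qquad a\in\R^6 .
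\]
The measure $|\Psi|$ gives mass $O((1+|a|)^5)$ to the unit ball around $a$. So this error contributes $O(N^{-3})$.

Let $\rho\lesssim|x-y|^{-1/2}$ be the norm of the off-diagonal block of $\Sigma$; recall that $\rho\le1/2$. We Taylor expand $Q_l(-\partial)\phi_\Sigma$ in this block, up to order five. The remainder contributes $O(\rho^6)$. By the heat equation, the term of order $n$ is a combination, with coefficients $O(\rho^n)$, of functions $\partial^\beta\phi\otimes\partial^{\beta'}\phi$ with $|\beta|+|\beta'|\le\deg Q_l+2n$.

By \eqref{rank}, such a function integrates to zero against $\Psi\otimes\Psi$ unless $|\beta|+|\beta'|\ge12$. The surviving terms thus have $l/4+n/6\ge1$ in Case 1, and $l/6+n/6\ge1$ in Case 2. In both cases $N^{-l/2}\rho^n\le\max\{N^{-b},\rho^6\}$.
\end{proof}

\begin{proposition}\label{reduction}
For $D\in\mathcal D$,
\[
\Big\|\Len^u(tD)-t^2\Vol(D)P_0-\int_{tD}\Big(c_u(A_x^2-1)+\sum_{q=3}^5P_q(W_x)\Big)dx\Big\|_{L^2(\Omega)}\lesssim t+\frac{t^2}{N^{3/2}} .
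\]
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the set of $j\in\Z^2$ with $B(j,1)\subseteq tD$ and, in Case 1, $|j|\ge2t^{1/4}$. Let $\chi_*=\sum_{j\in\mathcal J}\chi_j$. The functions $\mathbf 1_{tD}-\chi_*$ and $\nabla\chi_*$ are bounded. They are supported in $O(t)$ unit discs with admissible centers and, in Case 1, one further disc of radius $O(t^{1/4})$ with admissible center. Lemmas \ref{moments} and \ref{smoothing} give, in $L^2(\Omega)$,
\[
\Len^u(tD)=\int\chi_*F_\eps(W_x)\,dx+O(t+t^2N^{-4}).
\]
We have $F_\eps=\sum_{q\le5}P_q+\Psi_\eps+O(\eps^2(1+|a|^3))$, and we treat the two parts separately.

Let $Y_j=\int\chi_j\Psi_\eps(W_x)dx$. By Lemmas \ref{moments} and \ref{smoothing}, $\|Y_j\|_{L^2}\lesssim1$ for $j\in\mathcal J$. We use this bound when $|j-j'|\le r_0+2$, and Lemma \ref{edgeworth} otherwise:
\[
\E\Big[\Big(\sum_{j\in\mathcal J}Y_j\Big)^2\Big]\lesssim\sum_{j,j'\in\mathcal J}\big((1+|j-j'|)^{-3}+N^{-b}\big)\lesssim t^2+t^4N^{-b}.
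\]
In Case 1 the last term is $O(t^2)$, because $N\ge4t$.

For the polynomial part we use \eqref{P12}. The Helmholtz equation gives $A=-{\rm div}\,\nabla A$ and $|\nabla A|^2-A^2={\rm div}(A\nabla A)$. After an integration by parts, these terms have $L^2$ norm $O(\int|\nabla\chi_*|)=O(t)$. In the other terms, replacing $\chi_*$ by $\mathbf 1_{tD}$ costs $O(t)$.
\end{proof}

\subsection{Cumulants of the quartic polynomial}
Let now $u=0$, and put $U(D)=\int_{tD}P_4(W_x)dx$. We need the following special case of Maini's theorem.

\begin{theorem}[{\cite[Theorem 1 and Remark 2]{Maini}}]\label{maini}
Let $\Gamma$ be the radial covariance function of a measurable, weakly stationary field on $\R^2$. Assume that $w_t=\int_{|z|\le t}\Gamma(z)dz$ is regularly varying with index $\alpha\in\{0,1\}$. Then, for compact sets $D,L$ of finite perimeter,
\[
\frac1{t^2w_t}\int_{tD}\int_{tL}\Gamma(x-y)\,dxdy\to
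\begin{cases}\Vol(D\cap L)&\text{if }\alpha=0,\\[2pt]
\frac1{2\pi}\int_D\int_L|x-y|^{-1}dxdy&\text{if }\alpha=1.\end{cases}
\]
\end{theorem}

\begin{proposition}\label{cum}
For $m\ge2$ and $D_1,\dots,D_m\in\mathcal D$, the joint cumulant of $U(D_1),\dots,U(D_m)$ equals
\[
\mathbf 1_{\{m=2\}}\frac{t^2\log t}{256\pi}\Vol(D_1\cap D_2)+(m-1)!\prod_{l=1}^m\Big(-\frac{m_4t^2\Vol(D_l)}{32\sqrt2\,N}\Big)+o(r_t^m).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: diagrams.} Consider $m$ vertices, placed at the points $x_l\in tD_l$ and carrying four legs each. By the Leonov--Shiryaev formula \cite[Chapter 3]{PT}, the joint cumulant of the $P_4(W_{x_l})$ is a sum over the partitions of the legs that connect all the vertices. Each block contributes the cumulant of its legs, and the indices are contracted with $T$ at each vertex. Singletons do not occur, since $W$ is centered. Pairs within one vertex are removed by the Wick ordering, since $\E[W_xW_x^T]=I$.

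Let $\|\cdot\|_4$ be the $L^4$ norm when the $x_l$ are independent and uniform in $B(0,t)$. Each variable belongs to at most four blocks. By Finner's inequality \cite{Finner}, the integral of a diagram is therefore at most $Ct^{2m}$ times the product of the norms $\|\cdot\|_4$ of its blocks. Put
\[
\tau=t^{-1/2}(\log t)^{1/4}+N^{-1/2},\qquad\text{so that}\qquad r_t\asymp t^2\tau^2 .
\]
By \eqref{Rasym} and Lemma \ref{cumulants}, a block with $q$ legs has norm $O(\tau^{q/2})$. Hence every diagram is $O(r_t^m)$. Call a block, or a summand of a block, \emph{negligible} if its norm is $o(\tau^{q/2})$. A term containing a negligible factor is $o(r_t^m)$.

\emph{Step 2: negligible blocks.} Blocks with $q\ge5$ are negligible, since $N^{1-q/2}=o(N^{-q/4})$.

Blocks with $q=3$ occur only in Case 1. The form $x_{l_1}\pm x_{l_2}\pm x_{l_3}$ is never identically zero, so their norm is $O(t^{-1/2-1/3})$ and they are negligible.

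Blocks with $q=4$ are negligible in Case 1, where $1/N=o(\tau^2)$. In Case 2, such a block equals $N$ times
\[
\E[X^{(1)}X^{(2)}X^{(3)}X^{(4)}]-\sum_{\text{3 pairings}}\E[X^{(\cdot)}X^{(\cdot)}]\,\E[X^{(\cdot)}X^{(\cdot)}],
\]
where the $X^{(i)}$ are the corresponding coordinates of $X_1$. We expand the real parts into exponentials. By Lemma \ref{cumulants}, every term that depends on the points has norm $o(1/N)$. A constant term requires an even number of legs at each vertex, and the four legs cannot belong to one vertex because the diagram is connected. So the block must join two legs of one vertex, with indices $i_1,i_2$, to two legs of another, with indices $i_3,i_4$. Its constant part is then
\begin{equation}\label{constblock}
\frac1N\,\Cov\big(|\xi|^2M_{i_1i_2}(\theta_1),\ |\xi|^2M_{i_3i_4}(\theta_1)\big).
\end{equation}

\emph{Step 3: pairs.} Set aside the diagrams with $m=2$ that consist of four pairs. In all the others, split each pair into a near part, where the two points are at distance at most $\varrho=t/\log t$, and a far part. A far part has norm $O(t^{-1/2}(\log\log t)^{1/4})$, so it is negligible. We are left with products of near pairs and of constants \eqref{constblock}. Their integrals factorize over the connected components of the graph formed by the near pairs.

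Consider a component with $n\ge2$ vertices and $k\le2n$ edges. All its points lie in one of $O((t/\varrho)^2)$ discs of radius $O(\varrho)$. Applying Finner's inequality in each disc, we bound its integral by
\[
C\Big(\frac t\varrho\Big)^2\varrho^{2n}\big(\varrho^{-2}\log t\big)^{k/4}\ \lesssim\ \Big(\frac\varrho t\Big)^{2n-2-k/2}\,t^{2n}\tau^k .
\]
The exponent $2n-2-k/2$ is positive unless $n=2$ and $k=4$. In that case the component is the whole diagram, and it has been set aside. So every remaining term that contains a pair is $o(r_t^m)$.

\emph{Step 4: the diagrams with four pairs.} Up to an exponentially small error, their sum is $\int_{tD_1}\int_{tD_2}\Gamma(x-y)dxdy$. Here $\Gamma=24\langle T,R^{\otimes4}T\rangle$ is the covariance function of the stationary field $P_4(B,\sqrt2\nabla B)$, and it is radial. By \eqref{Rasym}, with $v=v(0)$ and $r=|z|$,
\[
\Gamma(z)=\frac6{\pi^2r^2}\sum_{n=0}^4\binom4n\big|T(v^{\otimes n}\otimes\bar v^{\otimes(4-n)})\big|^2e^{i(2n-4)(r-\pi/4)}+O(r^{-3}).
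\]
Only the term $n=2$ does not oscillate. As $T$ is symmetric, \eqref{TSS} gives $T(v,v,\bar v,\bar v)=T(M(0),M(0))=-1/(96\sqrt2)$. So this term equals $1/(512\pi^2r^2)$, and
\[
\int_{|z|\le t}\Gamma(z)dz=\frac{\log t}{256\pi}+O(1).
\]
Theorem \ref{maini} with $\alpha=0$ gives the first term of the statement.

\emph{Step 5: the constant diagrams.} In Case 2, it remains to sum the diagrams made only of the blocks \eqref{constblock}. In such a diagram the four legs of each vertex are split into two couples, which can be done in three ways. The $2m$ couples are then matched so as to connect all the vertices.

By Wick's formula, the sum is $N^{-m}\prod_lt^2\Vol(D_l)$ times the $m$-th cumulant of $3T(S,S)$. Here $S$ is the centered Gaussian matrix with the same covariance as $|\xi|^2M(\theta_1)=S(|\xi|^2,|\xi|^2e^{2i\theta_1})$. Thus $S=S(\sigma,\zeta)$, where $\zeta$ is a complex Gaussian variable with $\E[\zeta^2]=0$ and $\E|\zeta|^2=m_4$. By \eqref{TSS}, $3T(S,S)$ has the law of $-m_4\mathcal E/(32\sqrt2)$. The $m$-th cumulant of $\mathcal E$ is $(m-1)!$, so we obtain the second term of the statement. In Case 1 that term is itself $o(r_t^m)$.
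\end{proof}

\begin{proof}(of Theorem \ref{main})
We have $t+t^2N^{-3/2}=o(r_t)$. Proposition \ref{reduction} with $u=0$ therefore gives
\[
\Len(tD)-\E[\Len(tD)]=U(D)-\E[U(D)]+o(r_t)\qquad\text{in }L^2(\Omega).
\]
Proposition \ref{cum} with $m=2$ now proves \eqref{cov}. The same proposition shows that all joint cumulants of the centered and normalized $U(D)$ converge to those of the limits in (1) and (2). These limits have finite exponential moments near the origin, so they are determined by their moments. The convergence in law follows.

Finally, $\lambda_t\to0$ in Case 1. In Case 2, \eqref{cov} shows that for $\Vol(D)>0$ the variance asymptotics in \eqref{berry} holds only if $\lambda_t\to0$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Berry's law for deterministic waves}
Let $N=N(t)$ be a power of two with $4t\le N\le t^{C_0}$. For arbitrary real numbers $\varphi_k$, for instance $\varphi_k=0$, consider the solution of the Helmholtz equation
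\[
f_N(x)=\sum_{k=1}^N\cos\big(\langle e(\pi k/N),x\rangle+\varphi_k\big).
\]
The only randomness is now in the position of the window. Let $Z_\varrho$ be uniform in $B(0,\varrho)$.

\begin{corollary}
The variables $\mathcal H^1\big(\{f_N=0\}\cap(Z_\varrho+tD)\big)$, $D\in\mathcal D$, satisfy Berry's law \eqref{berry} when first $\varrho\to\infty$ and then $t\to\infty$.
\end{corollary}

\begin{proof}
Fix $t$. The minimal polynomial of $e^{i\pi/N}$ is $X^N+1$, so the vectors $e(\pi k/N)$, $1\le k\le N$, are linearly independent over $\mathbb Q$. By Weyl's criterion, the phases $(\langle e(\pi k/N),Z_\varrho\rangle+\varphi_k)_k$ converge in law to the uniform measure on the $N$-dimensional torus. This measure corresponds to Case 1, with $\xi$ uniform on the unit circle.

It suffices to show that $\Len(tD)$ is a bounded and almost everywhere continuous function of the phases. The joint laws and moments then converge as $\varrho\to\infty$, and Theorem \ref{main} applies.

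Boundedness follows from the deterministic bound stated before Lemma \ref{moments}. Continuity holds whenever $0$ is a regular value of $A$ and $\mathcal H^1(\{A=0\}\cap\partial(tD))=0$. The second condition holds almost surely, because $A$ is stationary for uniform phases and $\Vol(\partial D)=0$.

For the first condition, note that the gradient of $A_x$ in the phases vanishes only if all $N$ cosines equal $\pm1$ at $x$. The phases for which this happens at some $x$ form a null set, as $N\ge3$. For almost all the other phases, $0$ is a regular value by the parametric form of Sard's theorem.
\end{proof}

\subsection{Non-zero levels}
The universality in Theorem \ref{main} relies on Berry's cancellation, that is, on $c_0=0$ in \eqref{P12}. At any other level, the kurtosis of the coefficients appears at leading order.

\begin{proposition}
In Case 1, assume that $t/N\to\lambda\in[0,1/4]$. Then, for all $u\in\R$ and $D,L\in\mathcal D$,
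\[
\frac{\Cov\big(\Len^u(tD),\Len^u(tL)\big)}{t^3}\to\frac{u^4e^{-u^2}}{32}\left(\frac2\pi\int_D\int_L\frac{dxdy}{|x-y|}+\lambda(m_4-2)\Vol(D)\Vol(L)\right).
\]
\end{proposition}

\begin{proof}
For $q\in\{3,4,5\}$, we expand $\Var(\int_{tD}P_q(W_x)dx)$ in diagrams with two vertices and use Finner's inequality with exponent $5$. By \eqref{Rasym} and Lemma \ref{cumulants}, a block with $n$ legs has $L^5$ norm $O(t^{-n/5})$. So the variance is $O(t^{4-2q/5})=o(t^3)$. By Proposition \ref{reduction}, it remains to study $c_u\int_{tD}A_x^2\,dx$.

We have $\Cov(A_x^2,A_y^2)=2\E[A_xA_y]^2+{\rm Cum}(A_x,A_x,A_y,A_y)$. Up to an exponentially small error, the first term is $2J_0^2(|x-y|)$. This is the covariance function of $B^2$, and $\int_{|z|\le t}2J_0^2(|z|)dz\sim4t$. By Theorem \ref{maini} with $\alpha=1$, its integral over $tD\times tL$ is
\[
t^3\Big(\frac2\pi\int_D\int_L\frac{dxdy}{|x-y|}+o(1)\Big).
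\]
By multilinearity, the fourth cumulant equals ${\rm Cum}(\xi,\bar\xi,\xi,\bar\xi)/N=(m_4-2)/N$, plus $O(1/N)$ times sums as in Lemma \ref{cumulants}(2), with $z\in\{\pm2x,\pm2y,\pm2x\pm2y\}$. The integrals of these last terms are $o(t^4/N)$. Since $c_u^2=u^4e^{-u^2}/32$, the result follows.
\end{proof}

\end{document}
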